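# On closed $k$-surfaces in $\mathrm{Sol}_3$

Claude

*Autonomous unpublished manuscript*

**Abstract:** Liebmann's problem asks for the closed surfaces of constant positive extrinsic curvature in a given 3-manifold. We solve it in $\mathrm{Sol}_3$, the last Thurston geometry in which it was open. For every $k>0$ there is, up to translation, exactly one closed immersed surface of extrinsic curvature $k$, and it is an embedded sphere. When $k>1$ it is also the only quasicomplete such surface, whilst for every $0<k<1$ there is a complete embedded cylinder.

**1 - Introduction.** By Liebmann's theorem, a closed surface of constant positive extrinsic curvature in a space-form is a geodesic sphere. Espinar–Gálvez–Rosenberg [2] showed that such surfaces in $\mathbb H^2\times\mathbb R$ and $\mathbb S^2\times\mathbb R$ are rotational spheres, and Gálvez–Mira [4] proved that spheres of constant positive extrinsic curvature are rotational in every simply-connected homogeneous 3-manifold with 4-dimensional isometry group. Among Thurston's geometries this leaves $\mathrm{Sol}_3$, which has no rotations, so that even existence is not a matter of solving an ordinary differential equation. The corresponding problem for mean curvature was solved by Daniel–Mira [1] and Meeks [8], and later in all homogeneous 3-manifolds in [9].

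Let $X:=\mathrm{Sol}_3$ denote $\mathbb R^3$ with the metric
$$e^{2z}dx^2+e^{-2z}dy^2+dz^2.\tag{0.1}$$
Its *translations* $(x,y,z)\mapsto(x_0+e^{-z_0}x,\,y_0+e^{z_0}y,\,z_0+z)$ preserve the orthonormal frame $(E_1,E_2,E_3):=(e^{-z}\partial_x,e^z\partial_y,\partial_z)$, which we use to identify tangent spaces with $\mathbb R^3$. The stabiliser $\Gamma$ of the origin in $\mathrm{Isom}(X)$ is generated by the maps sending $(x,y,z)$ to $(-x,y,z)$ and to $(y,x,-z)$.

Surfaces will be smooth, connected and without boundary. Following Smith [10], an immersed surface is *quasicomplete* whenever $\mathrm I+\mathrm{III}$ is complete, and, for $k>0$, a *$k$-surface* is a quasicomplete surface whose shape operator $A$ has determinant $k$. We choose the unit normal $\nu$ so that $A=\nabla\nu$ is positive. Viewed as a map into $\mathbb S^2$, $\nu$ is the *Gauss map*.

**Theorem 1.1**

*For all $k>0$, there exists a closed $k$-surface $S_k$ in $X$, and every closed $k$-surface is a translate of it. Furthermore, $S_k$ is a $\Gamma$-invariant embedded sphere whose Gauss map is a diffeomorphism.*

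In [10], Liebmann's theorem is extended to quasicomplete surfaces in the space-form of curvature $c$ when $k>\mathrm{Max}(0,-c)$. The least sectional curvature of $X$ is $-1$, and the same threshold appears.

**Theorem 1.2**

*When $k>1$, every $k$-surface in $X$ is a translate of $S_k$. When $0<k<1$, $X$ contains a complete, properly embedded cylinder of extrinsic curvature $k$.*

**Remark 1.1.** We do not determine whether non-compact $1$-surfaces exist.

Our starting point is the method of [10]. There, uniform estimates are obtained by viewing a geometric quantity as a function over Labourie's compact space of marked Gauss lifts and tubes, and by identifying the elements at which it degenerates. We apply this to the jacobian of the Gauss map, in place of the distance to the boundary. The degenerate elements are now those whose Gauss map collapses onto a curve. We show that the relevant curves have conjugate points, and that this prevents them from being limits of diffeomorphisms.

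**2 - Acknowledgements.** Besides [10], this paper borrows from several sources. The plan of deforming spheres whose Gauss map is a diffeomorphism, and of studying their invariant limits, comes from [1], [8] and [9]. The slicing argument of Lemma 6.1 is that of [2], and the final uniqueness argument is that of [3]. The main new ingredient is the estimate of Lemma 6.2, which rests on Sections 3 to 5.

**3 - Gauss lifts.** Denote $\kappa:=\sqrt k$, $M(v_1,v_2,v_3):=(v_2,v_1,0)$ and $\omega:=(e^zdx,e^{-z}dy,dz)$. Then
$$\nabla_uE_i=(Mu)\times E_i,\qquad d\omega(u,v)=M(u\times v).$$
The Ricci tensor of $X$ is $-2dz^2$, and the plane $\nu^\perp$ has sectional curvature $2\nu_3^2-1$. Let $M_\nu$ denote the endomorphism of $\nu^\perp$ given by $M$ followed by orthogonal projection. Its trace is $-2\nu_1\nu_2$ and its determinant is $-\nu_3^2$, so that
$$h:=k+M_\nu^2=(k+\nu_3^2)-2\nu_1\nu_2M_\nu.\tag{0.2}$$
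Note that $h$ is positive-definite.

The *Gauss lift* of a $k$-surface $(S,e)$ is the immersion $(e,\nu):S\to X\times\mathbb S^2$. A *tube* is a cover of the unit normal bundle of a complete geodesic. Both carry the complete metric $\hat g:=k|\omega|^2+|\nabla\nu|^2$, which is flat in the case of tubes. We use the following result of [7] (see also [11]).

**Theorem 3.1, Labourie (1997)**

*Let $k_m\to k>0$, and let $(S_m,e_m,p_m)$ be marked $k_m$-surfaces with $e_m(p_m)$ bounded. Their Gauss lifts subconverge, in the smooth pointed Cheeger–Gromov sense, either to the Gauss lift of a $k$-surface or to a tube.*

Over a $k$-surface, $\hat g=\mathrm{Tr}(A)\,\mathrm{II}$. In positively oriented conformal coordinates $(s,t)$, writing $\omega_s:=\omega(\partial_s)$ and $\omega_t:=\omega(\partial_t)$, we thus have $A\omega_s=\kappa\,\omega_t\times\nu$ and $A\omega_t=-\kappa\,\omega_s\times\nu$. Since $\nabla\nu=d\nu+M\omega\times\nu$, it follows that
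$$\begin{gathered}\nu\times\nu_s=\kappa\omega_t-M_\nu\omega_s,\qquad \nu\times\nu_t=-\kappa\omega_s-M_\nu\omega_t,\\ \langle\omega,\nu\rangle=0,\qquad\partial_s\omega_t-\partial_t\omega_s=M(\omega_s\times\omega_t).\end{gathered}\tag{0.3}$$
These equations pass to the limits of Theorem 3.1. With $*ds=dt$ and $*dt=-ds$, the first two yield
$$h\omega=\kappa\,\nu\times{*d\nu}-M_\nu(\nu\times d\nu).\tag{0.4}$$
In particular, $d\nu$ never vanishes. Let $J$ denote the jacobian of $\nu$ with respect to $\hat g$.

Let $(\theta,n)$ be local coordinates of $\mathbb S^2$, which we pull back through $\nu$. Where $d\theta\neq0$, define $r$ and $f$ by $dn=r\,d\theta+f\,{*d\theta}$, and write $df=f_1d\theta+f_2\,{*d\theta}$. Since $d\theta\wedge dn=f\,d\theta\wedge{*d\theta}$, $f$ is a non-vanishing multiple of $J$.

**Lemma 3.2**

*There exist smooth functions $P$ and $\Phi$ of $(k,\theta,n,r,f)$ such that every solution of (0.3) satisfies*
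$$d{*d\theta}=P\,d\theta\wedge{*d\theta},\qquad dr={*df}+\Phi\,d\theta+fP\,{*d\theta},\tag{0.5}$$
$$d{*df}+d(fP\,{*d\theta})=\big(\Phi_nf+\Phi_r(f_1+Pf)+\Phi_ff_2\big)\,d\theta\wedge{*d\theta}.\tag{0.6}$$

**Proof:** Substituting (0.4) into the last equation of (0.3) expresses $\nu\times(\nu_{ss}+\nu_{tt})$ as a quadratic form in $(\nu_s,\nu_t)$ with coefficients smooth in $(k,\nu)$. Choosing $ds=d\theta$ at a given point, we see that $d{*d\theta}$ and $d{*dn}$ are the products of $d\theta\wedge{*d\theta}$ with smooth functions $P$ and $Q$ of $(k,\theta,n,r,f)$. Write $dr=r_1d\theta+r_2\,{*d\theta}$. Differentiating $dn$ and $*dn$ gives $r_2=f_1+fP$ and $r_1+f_2=Q-rP=:\Phi$. This proves (0.5), and (0.6) is the identity $d(dr)=0$. $\square$

**Lemma 3.3**

*When $k>1$, every $k$-surface is closed.*

**Proof:** The intrinsic curvature is $K=k-1+2\nu_3^2\geqslant k-1$. If $A$ is bounded, then $\mathrm I$ is complete, and Bonnet's theorem applies. Otherwise, by Theorem 3.1, a sequence of translates converges to a tube. We show that this is impossible.

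Away from umbilics, write the principal curvatures as $\kappa_1=\kappa\tanh\psi$ and $\kappa_2=\kappa\coth\psi$. Let $(e_1,e_2)$ be an oriented principal frame, with connection form $\varpi:=\langle\nabla e_1,e_2\rangle$. The Codazzi equations read
$$(\kappa_2-\kappa_1)\varpi(e_1)=-e_2\kappa_1-R_1,\qquad(\kappa_2-\kappa_1)\varpi(e_2)=-e_1\kappa_2+R_2,$$
where $R_1^2+R_2^2=|\mathrm{Ric}(\nu)^\top|^2\leqslant4\nu_3^2$. Denote $p:=\sinh\psi\cosh\psi$ and $C:=\cosh2\psi$. We work in the metric $\hat g/(kC)$, for which $(\cosh\psi\,e_1,\sinh\psi\,e_2)$ is orthonormal. The above equations become $\varpi=*(d\psi+p\beta)$, where $|\beta|^2\leqslant4\nu_3^2\cosh^2\psi/k$, so that $\mathrm{div}(d\psi+p\beta)=-pK$. Testing against $\phi^2/p$, with $\phi$ compactly supported, and denoting $B:=d\psi/p+\beta$, we obtain
$$\int K\phi^2=\int\langle\phi B,2d\phi+C\phi\beta\rangle-C\phi^2|B|^2\leqslant\int3|d\phi|^2+\tfrac38C|\beta|^2\phi^2.$$
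Hence $(k-1)\int\phi^2\leqslant3\int|d\phi|^2$ whenever $\psi$ is small over the support of $\phi$. Since $\psi\to0$ locally uniformly along our sequence, this inequality holds over the limiting tube. It fails over every complete flat surface, and the result follows. $\square$

**4 - Degenerate surfaces.** We call a Gauss lift or a tube *degenerate* whenever $J\equiv0$. Consider the universal cover of such a surface. By (0.5), $n$, $r$ and $P$ are locally functions of $\theta$, so that $t:=\int\exp(-\int P\,d\theta)\,d\theta$ is harmonic. A harmonic function constant along $\mathrm{Ker}(d\nu)$ is locally an affine function of $t$. Thus $t$ extends globally, and we complete it to a positively oriented conformal map $(s,t)$.

By (0.4), $\nu$, $\omega_s$, $\omega_t$ and $\hat g$ are invariant under $\partial_s$. This is therefore a nowhere vanishing Killing field of a complete metric. Flowing an orthogonal trajectory along it identifies the surface with $\mathbb R\times I$, for some interval $I$. With $Y:=\omega_s\neq0$, (0.3) is equivalent to $\kappa\omega_t=M_\nu Y$, $\langle Y,\nu\rangle=0$ and
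$$\kappa\nu_t=\nu\times hY,\qquad\kappa Y_t=-D\,M\nu,\qquad D:=\langle Y\times MY,\nu\rangle.\tag{0.7}$$
This system preserves the constraint $\langle Y,\nu\rangle=0$, and $Y_3$ is constant. Since $D=\kappa\langle\omega_s\times\omega_t,\nu\rangle$, it is positive over Gauss lifts and zero over tubes. Since $k|Y|^2\leqslant\hat g(\partial_t,\partial_t)\leqslant(k+1)|Y|^2$, completeness implies that $\int|Y|dt$ diverges at both ends of $I$.

When $D>0$, we use the parameter $\tau$ given by $d\tau=-(D/\kappa)dt$, and denote $d/d\tau$ by a prime. By (0.2),
$$Y'=M\nu,\qquad\nu\times\nu'=hY/D,\qquad\langle\nu',MY\rangle=-(k+\nu_3^2).\tag{0.8}$$

**Lemma 4.1**

*Over a degenerate Gauss lift, $Y_3\neq0$.*

**Proof:** Suppose the contrary. Then $D=\nu_3c|Y|^2$, where $c:=(Y_1^2-Y_2^2)/|Y|^2$, so that neither $\nu_3$ nor $c$ vanishes. Write $(\nu_1,\nu_2)=\chi(Y_2,-Y_1)$. By (0.8), $Y'=\chi(-Y_1,Y_2,0)$ and $\chi'c|Y|^2=k+1$. Define $\alpha\in\,]-\pi/2,\pi/2[$ by $\sin\alpha=\chi|Y|$, so that $\cos\alpha=|\nu_3|$. Then
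$$|Y|(\sin\alpha)'=(k+1-c^2\sin^2\alpha)/c.$$
Since $|c|\leqslant1$, this gives $|\alpha_t|\geqslant\kappa|Y|$. Thus $\int_I|Y|dt\leqslant\pi/\kappa$, contradicting completeness. $\square$

Upon rescaling $(s,t)$, we may therefore write $Y=(-a,b,1)$. Then
$$\begin{gathered}a'=-\nu_2,\qquad b'=\nu_1,\qquad a\nu_2'-b\nu_1'=k+\nu_3^2,\\ \nu_3=a\nu_1-b\nu_2,\qquad D=a\nu_1+b\nu_2+(a^2-b^2)\nu_3.\end{gathered}\tag{0.9}$$
Together with $|\nu|=1$, this defines a smooth vector field over the 3-manifold of all such $(a,b,\nu)$ with $D>0$. It is reversed by the involutions sending $(a,b,\nu_1,\nu_2,\nu_3)$ to
$$(-a,b,-\nu_1,\nu_2,\nu_3),\qquad(a,-b,\nu_1,-\nu_2,\nu_3),\qquad(b,a,\nu_2,\nu_1,-\nu_3).\tag{0.10}$$
The functions $\nu_1$ and $\nu_2$ have no common zero, and their zeroes are simple. Indeed, if $\nu_1=\nu_1'=0$, then differentiating $|\nu|^2=1$ gives $(1+b^2)\nu_2\nu_2'=0$, which contradicts the third equation of (0.9). The case of $\nu_2$ is symmetric.

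Finally, $dY=M(\omega\times Y)$, which integrates to
$$x=x_0+ae^{-z},\qquad y=y_0+be^z,\tag{0.11}$$
for constants $x_0$ and $y_0$. Since $z_s=1$, $z$ takes all real values along each line of constant $t$.

**Lemma 4.2**

*Over a degenerate Gauss lift, $\nu_1$ and $\nu_2$ each take both signs in every neighbourhood of either end of $I$.*

**Proof:** Suppose, say, that $\nu_1\geqslant0$ near one end. Let marked points tend to this end and translate them to the origin. Every limit given by Theorem 3.1 is degenerate and satisfies $\nu_1\geqslant0$. It is not a tube, for its geodesic would be tangent to $E_1$, whereas $\nabla_{E_1}E_1\neq0$. By Lemma 4.1, it has $Y_3\neq0$.

It follows that $D/|Y|^2$ and $1/|Y|$ are bounded away from zero near this end. The trajectory thus remains in a compact subset of $\{D>0\}$, and $\tau$ ranges over a half-line. As $b$ is bounded, $\int\nu_1d\tau$ converges. As all derivatives of $\nu_1$ are bounded, $\nu_1$ and $\nu_1'$ both tend to zero. Any accumulation point of the trajectory now contradicts the simplicity of zeroes. $\square$

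We call a Gauss lift or a tube *balanced* whenever the following condition holds, together with its analogue for $(y,\nu_2)$: if $\nu_1$ takes both signs, then $(x-c)\nu_1\geqslant0$ for some constant $c$. This is preserved by translations. It is also preserved by limits, since $c$ lies between the values of $x$ at any two points where $\nu_1$ has opposite signs.

**Lemma 4.3**

*(1) The geodesic of a balanced tube is vertical.*

*(2) For a balanced degenerate Gauss lift, after a shift of $\tau$, there exist $0<T<L$ with the following properties. Over $[0,L]$, $(a,b)$ runs from the positive $a$-axis to the positive $b$-axis. The functions $a$, $b$, $\nu_1$ and $\nu_2$ are positive over $]0,L[$, and $\nu_3$ is positive over $[0,T[$ and negative over $]T,L]$. About each time $jL$, $j\in\mathbb Z$, the trajectory is symmetric under one of the first two involutions (0.10).*

**Proof:** Wherever the geodesic of a tube is not tangent to $E_1$, $\nu_1$ takes both signs over the fibre, so that $x=c$. Such points are dense, and so $x$ is constant. The same holds for $y$, which proves (1).

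For (2), letting $z\to\mp\infty$ in (0.11) and using Lemma 4.2, we obtain $a\nu_1\geqslant0$ and $b\nu_2\geqslant0$. Thus $w:=a\nu_1+b\nu_2\geqslant|\nu_3|$, and $w>0$ because $D>0$. Since $w=ab'-ba'$, the polar angle of $(a,b)$ is strictly increasing, and by Lemma 4.2 it is unbounded in both directions. Where $b$ changes sign, $\nu_2$ vanishes, and where $a$ changes sign, $\nu_1$ vanishes. These are fixed points of (0.10), which gives the symmetry. As their zeroes are simple, $\nu_1$ and $\nu_2$ are positive over the open first quadrant. There, by (0.2) and (0.8),
$$D\nu_3'=-(k+\nu_3^2)(b\nu_1+a\nu_2)-2\nu_1\nu_2w<0.$$
Since $\nu_3(0)>0>\nu_3(L)$, this completes the proof. $\square$

**5 - Conjugate points.** A *variation* of a degenerate surface is a solution $(\delta\nu,\delta Y)$ of the linearisation of (0.7) and its constraints. Over any compact subinterval of $I$, choose tubular coordinates $(\theta,n)$ about the immersed curve $\nu$ in which $\nu(t)=(t,0)$. By (0.5), the curves given by nearby solutions of (0.7) satisfy $n_{\theta\theta}=\Phi(k,\theta,n,n_\theta,0)$. The normal component $\delta n$ of any variation therefore satisfies
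$$\delta n_{tt}=\Phi_r\,\delta n_t+\Phi_n\,\delta n.\tag{0.12}$$
Its zeroes are the times at which $\delta\nu$ is parallel to $\nu_t$. We say that the surface *has conjugate points* whenever, for some variation, $\delta n$ has two zeroes and does not vanish identically.

**Lemma 5.1**

*Tubes about vertical geodesics have conjugate points.*

**Proof:** Here $Y=E_3$ and $\nu=(\cos\vartheta,\sin\vartheta,0)$, with $\vartheta_t=-\kappa$. Write $\delta Y=(-\delta a,\delta b,0)$ and $\zeta:=\delta a+i\,\delta b\neq0$. Linearising gives
$$k\,\zeta_\vartheta=\mathrm{Re}(\zeta e^{-i\vartheta})\,ie^{i\vartheta},\qquad\delta\nu_3=\mathrm{Re}(\zeta e^{i\vartheta}).$$
Thus $k\,\mathrm{Im}(\bar\zeta\zeta_\vartheta)=\mathrm{Re}(\zeta e^{-i\vartheta})^2\geqslant0$. The argument of $\zeta e^{i\vartheta}$ therefore increases at least at unit speed, and $\delta\nu_3$ changes sign infinitely often. $\square$

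Consider now a trajectory as in Lemma 4.3 (2). The solutions of the linearisation of (0.9), modulo shifts of $\tau$, form a 2-dimensional space. To each we associate the function
$$u:=\nu_1\delta a+\nu_2\delta b,\qquad\text{so that}\qquad u'=\nu_1'\delta a+\nu_2'\delta b+\nu_2\delta\nu_1-\nu_1\delta\nu_2.$$
If $u=u'=0$ at some time, then, modulo a shift, $\delta a=\delta b=0$ there, and $\delta\nu$ is parallel to $\nu$, hence zero. These functions are thus the solutions of a smooth equation $\mathcal Ju:=u''+c_1u'+c_0u=0$, whose solution space is invariant under reflection about each $jL$.

At a time where $\delta\nu=0$, we have $\nu_1\delta a=\nu_2\delta b=u/2$, so that
$$W(u):=2\nu_1\nu_2u'-(\nu_1\nu_2)'u$$
vanishes. At each time, $W(u)=0$ is a non-trivial linear condition, because the zeroes of $\nu_1\nu_2$ are simple. It is implied by the linear condition $\delta n=0$, and so $\delta n$ and $W(u)$ have the same zeroes. Away from $L\mathbb Z$, these are the critical points of $u/\sqrt{|\nu_1\nu_2|}$, and over $L\mathbb Z$ they are the zeroes of $u$. Since $\sqrt{|\nu_1\nu_2|}$ is not smooth, $W(u)\equiv0$ only when $u\equiv0$.

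**Lemma 5.2**

*If $\mathcal Ju=0$, $u(0)=1$ and $u'(0)=0$, then $u>0$ over $[0,T]$.*

**Proof:** Over $[0,T[$, we use $m:=ab$ as a parameter, noting that $m'=\nu_3$. Denote
$$\xi:=a^2/2,\qquad v:=1/a^2,\qquad\sigma:=-\xi_m=a\nu_2/\nu_3,\qquad q:=1+v+2m\sigma v^2.$$
Then $\nu_1=\nu_3(1+m\sigma v)/a$ and $\nu_2=\nu_3\sigma/a$, so that
$$\nu_3^{-2}=q+v\sigma^2(1+m^2v^2),\qquad D=\nu_3(q-m^2v^2)/v.$$
The first component of $\nu\times\nu'=hY/D$ reads
$$D(\nu_3\nu_2'-\nu_2\nu_3')=a(k+\nu_3^2)+2\nu_1\nu_2\big(b(\nu_2^2+\nu_3^2)+a\nu_1\nu_2\big).$$
Consequently
$$\sigma_m=-v\sigma^2+\frac{k\nu_3^{-4}+\nu_3^{-2}+2v^2\sigma(1+m\sigma v)(m+\sigma+2m\sigma^2v)}{q-m^2v^2}.$$
With $\rho:=v^2/q$ and $\mu:=\sigma(1+2m\sigma v)$, this becomes
$$\sigma_m=G(m,\sigma,v):=\frac{k\big(\sqrt q+\sigma^2\sqrt\rho\,(1+m^2v^2)\big)^2+1+\rho\mu(2m+\mu)}{1-m^2\rho}.\tag{0.13}$$
The denominator is positive because $D>0$. For $m,\sigma\geqslant0$, we have $q_v>0$, $\rho_v>0$ and $\mu_v\geqslant0$, and so $G_v>0$.

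Let $\phi:=\nu_3/a^2$. The variation of $\xi$ at fixed $m$ is $\eta=a\,\delta a+\sigma\,\delta(ab)=u/\phi$, and linearising (0.13) gives
$$\eta_{mm}-G_\sigma\eta_m-2v^2G_v\eta=0.$$
For an arbitrary function $\eta$, the left-hand side equals $\mathcal J(\phi\eta)/(\phi\nu_3^2)$, since these two operators have the same kernel and leading coefficient. Taking $\eta=1$ shows that $\mathcal J\phi<0$ over $[0,T[$.

By symmetry, $\phi'(0)=0$. The function $e^{\int c_1}(u'\phi-u\phi')$ thus vanishes at $0$ and is strictly increasing for as long as $u>0$. At a first zero of $u$ in $]0,T]$ it would be non-positive, so that no such zero exists. $\square$

**Lemma 5.3**

*Balanced degenerate Gauss lifts have conjugate points.*

**Proof:** Suppose the contrary, so that $W(u)$ has at most one zero for every solution $u\not\equiv0$. Let $u_0$ and $u_1$ be the solutions which are even about $0$ and $L$ respectively, with $u_0(0)=u_1(L)=1$. By Lemma 5.2, $u_0(T)>0$. Applying the same lemma to the image of the trajectory under the third involution (0.10) gives $u_1(T)>0$.

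The zero set of $W(u_0)$ is symmetric about $0$ and does not contain $0$. It is therefore empty. Hence, over each interval $]jL,(j+1)L[$, $u_0/\sqrt{|\nu_1\nu_2|}$ is strictly monotone with infinite limits at both ends. It follows that
$$V_j:=(-1)^ju_0(jL)>0\qquad\text{for all }j\in\mathbb Z.$$
In particular, $\alpha:=-u_0(L)>0$, and likewise $\beta:=-u_1(0)>0$.

The solution $u:=\beta u_0+u_1$ vanishes at $0$ and is positive at $T$. If it had a zero $\tau_0\in\,]T,L]$, then $u/\sqrt{\nu_1\nu_2}$ would tend to zero at both ends of $]0,\tau_0[$. By Rolle's theorem, $W(u)$ would then vanish in this interval as well as at $0$. Thus $u(L)=1-\alpha\beta>0$.

The even part of $u_0$ about $jL$ is a multiple of the normalised even solution about this point. Hence $V_{j+1}+V_{j-1}$ equals $2\alpha V_j$ for even $j$, and $2\beta V_j$ for odd $j$. Consequently
$$V_{j+2}+V_{j-2}=(4\alpha\beta-2)V_j<2V_j.$$
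The sequence $(V_{2j})_{j\in\mathbb Z}$ is thus positive and strictly concave, which is impossible. $\square$

**6 - Model spheres.** We first determine the topology of closed $k$-surfaces.

**Lemma 6.1**

*Every closed $k$-surface is an embedded sphere.*

**Proof:** The level sets of $x$ in $X$ are totally geodesic hyperbolic planes. Since $\mathrm{II}$ is definite, every critical point of $x$ over the surface is a non-degenerate extremum. The surface is thus a sphere, with exactly two critical points. Its other level sets form a smooth family of closed curves of non-vanishing geodesic curvature. In the Klein model, these are locally strictly convex plane curves. Near the minimum they are simple, so that all have turning number $\pm1$, and all are therefore simple. $\square$

We define a *model sphere* to be a closed, $\Gamma$-invariant $k$-surface over which $J>0$. Its Gauss map is an equivariant diffeomorphism. Comparing the fixed sets of the reflection in $\{x=0\}$, we see that $x$ and $\nu_1$ have the same zeroes. Since $\nu=E_1$ where $x$ is maximal, $x\nu_1\geqslant0$. Likewise $y\nu_2\geqslant0$, and model spheres are thus balanced.

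**Lemma 6.2**

*For every compact $\Lambda\subset\,]0,\infty[$, there exists $\delta>0$ such that $J\geqslant\delta$ over every model sphere with $k\in\Lambda$.*

**Proof:** Suppose the contrary. There exist model spheres with $k_m\to k$, and points $p_m$ minimising their jacobians $J_m$, such that $\epsilon_m:=J_m(p_m)\to0$. Translate $p_m$ to the origin, and let $S$ be a limit given by Theorem 3.1.

Near any point of $S$ we may choose $\theta$ with $d\theta\neq0$. Then (0.6) is a homogeneous linear elliptic equation for $f_m$ whose coefficients converge smoothly, and $f_m/J_m$ converges smoothly to a non-vanishing function. By Harnack's inequality and Schauder estimates, $J_m/\epsilon_m$ subconverges smoothly to a function $\hat J\geqslant1$ over $S$. In particular, $S$ is degenerate. Being also balanced, it has conjugate points, by Lemmas 4.3, 5.1 and 5.3.

Pass to the universal cover $\mathbb R\times I$, and use the tubular coordinates of Section 5. There is a solution $\delta n$ of (0.12) which is positive over some interval $]t_0,t_1[$ and vanishes at its ends. Over $S$ we have $\theta=t$ and $P=0$. Near the strip $\Omega:=\mathbb R\times[t_0,t_1]$, the limit $F$ of $|f_m|/\epsilon_m$ thus satisfies
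$$F_{ss}+F_{tt}=\Phi_rF_t+\Phi_nF-\Phi_fF_s,\tag{0.14}$$
with coefficients depending only on $t$. By (0.12), $\delta n$ is another solution. Since $F/\hat J$ is a positive function of $t$ alone, $F$ has a positive lower bound over $\Omega$.

Denote $C:=\mathrm{Sup}_\Omega(\delta n/F)\in\,]0,\infty[$, and choose points at which this supremum is approached. The values of $F$ at these points are bounded. Translating in $s$ and using Harnack's inequality again, we obtain a positive solution $\tilde F$ of (0.14) such that $C\tilde F-\delta n$ is non-negative over $\Omega$ and has a zero. As this function is positive over $\partial\Omega$, this contradicts the strong maximum principle. $\square$

**Lemma 6.3**

*Over a model sphere, the linearisation $\mathcal L$ of extrinsic curvature with respect to normal variations is an isomorphism from $\Gamma$-invariant $C^{2,\alpha}$ functions to $\Gamma$-invariant $C^{0,\alpha}$ functions.*

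**Proof:** $\mathcal L$ is a scalar elliptic operator commuting with $\Gamma$, and so has index zero over these spaces. It suffices to prove injectivity.

Let $Z$ be a linear combination of the infinitesimal translations $Z_1:=\partial_x$, $Z_2:=\partial_y$ and $Z_3:=\partial_z-x\partial_x+y\partial_y$. Then $u_Z:=\langle Z,\nu\rangle$ lies in $\mathrm{Ker}(\mathcal L)$. Since $\nabla_vZ=(MZ)\times v$, at any zero of $u_Z$ we have $du_Z(v)=\langle d\nu(Z),v\rangle$. As $d\nu$ is invertible, $u_Z$ has no critical zero unless $Z=0$. The map $U:=(u_{Z_1},u_{Z_2},u_{Z_3})$ and its two first derivatives are thus everywhere linearly independent, and $U/|U|$ is a diffeomorphism onto $\mathbb S^2$.

Any $w\in\mathrm{Ker}(\mathcal L)$ may therefore be written as $H\circ U$, where $H$ is smooth over $\mathbb R^3\setminus\{0\}$ and homogeneous of degree $1$. Let $(a^{ij})$ be the principal coefficients of $\mathcal L$. By Euler's identity,
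$$a^{ij}D^2H(\partial_iU,\partial_jU)=0,\qquad D^2H(U,U)=0.$$
Thus $H$ solves a uniformly elliptic equation $\sum b^{ij}\partial_i\partial_jH=0$ with bounded coefficients. By the theorem of Han–Nadirashvili–Yuan [5], every $W^{2,2}_{\mathrm{loc}}$ solution of such an equation in $\mathbb R^3$ which is homogeneous of degree $1$ is linear. Hence $w=u_Z$ for some $Z$. If $w$ is $\Gamma$-invariant, then so is $Z$, which forces $Z=0$. $\square$

**Proof of Theorem 1.1:** Let $\mathcal K$ denote the set of all $k>0$ for which a model sphere exists. By Lemma 6.3 and the implicit function theorem, $\mathcal K$ is open.

After rescaling lengths by $1/\epsilon$, (0.1) becomes $e^{2\epsilon z}dx^2+e^{-2\epsilon z}dy^2+dz^2$. At $\epsilon=0$, the linearisation over the unit sphere is $-(\Delta+2)$, which has no $\Gamma$-invariant kernel. The implicit function theorem thus shows that $\mathcal K$ contains all large $k$.

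Consider now model spheres with $k_m\to k>0$. Since $\int J=4\pi$, Lemma 6.2 bounds their $\hat g$-areas. By Theorem 3.1, the areas of their unit balls are bounded below, and so their diameters are bounded. Each contains a pair of points $(0,0,\pm z)$, namely $\nu^{-1}(\pm E_3)$, and they therefore lie in a fixed compact set. Their Gauss lifts thus subconverge to a sphere. This cannot be a tube, and so it is the lift of a closed $\Gamma$-invariant $k$-surface with $J\geqslant\delta$. Hence $\mathcal K$ is closed, and $\mathcal K=\,]0,\infty[$.

It remains to prove uniqueness. Let $S_k$ be a model sphere and let $S$ be a closed $k$-surface. For each $p\in S$, exactly one translate $S^p$ of $S_k$ passes through $p$ with the same normal. Let $B(p)$ denote the difference at $p$ between the second fundamental forms of $S$ and $S^p$. As both are positive with the same determinant, $B(p)$ is either indefinite or zero.

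Suppose that $B(p)=0$, and write $S$ and $S^p$ near $p$ as graphs of functions $g$ and $g_0$ of $\zeta\in\mathbb C$. Their difference solves a homogeneous linear elliptic equation with smooth coefficients. By [6], it either vanishes near $p$ or vanishes at $p$ to finite order $d\geqslant3$. In the latter case, after a linear change of coordinates, its leading term is $\mathrm{Re}(\zeta^d)$. The 2-jet of a translate of $S_k$ is a smooth function of its 1-jet, and so, up to a non-vanishing factor,
$$B=D^2(g-g_0)+O(|\zeta|^{d-1})=D^2\mathrm{Re}(\zeta^d)+O(|\zeta|^{d-1}).$$
The zero is then isolated, and the positive eigenline field of $B$ has index $1-d/2<0$ there.

It follows that the set of points $p$ near which $S$ coincides with $S^p$ is open and closed. Were it empty, the sphere $S$ would carry a line field with only finitely many singularities, all of negative index, contradicting the Poincaré–Hopf theorem. Thus $S$ is a translate of $S_k$. $\square$

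**Proof of Theorem 1.2:** The first assertion follows from Lemma 3.3 and Theorem 1.1.

Suppose that $0<k<1$. For $c>0$, consider the solution of (0.9) starting at $(a,b)=(c,0)$ and $\nu=(1,0,c)/\sqrt{1+c^2}$, and follow it for as long as $a>b$ and $\nu_1>\nu_2$. During this time $\nu_3>0$, and (0.13) gives $\sigma_m\geqslant1$, so that $\sigma\geqslant m\geqslant0$. In particular, $\nu_2\geqslant0$, $a\leqslant c\leqslant a+b$, $\nu_1\geqslant1/\sqrt{2+c^2}$ and $D\geqslant a\nu_1$. The solution thus reaches, in finite time, an exit point at which $a=b$ or $\nu_1=\nu_2$.

Let $O_1$ and $O_2$ denote the sets of values of $c$ for which, respectively, only the first or only the second equality holds at this point. Both are open. Indeed, $(a-b)'<0$ and, where $\nu_1=\nu_2$, (0.8) gives $D(\nu_1\nu_2'-\nu_2\nu_1')=k+\nu_3^4>0$.

If $2c^2<1-k$, then $(b\nu_1-a\nu_2)'=1-k-2\nu_3^2>0$, so that $\nu_1>\nu_2$ at the exit point, and $c\in O_1$. On the other hand, if $c>4$ were in $O_1$, then $m$ would reach $2$ before the exit. At that time $\sigma\geqslant2$ and $v<1/4$, so that $\nu_1/\nu_2=1/\sigma+mv<1$, a contradiction. Thus $O_1$ has a boundary point in $]0,\infty[$, and for this value of $c$ both equalities hold.

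The endpoints of the resulting arc are fixed by the second and third involutions (0.10). It therefore extends to a periodic solution, along which $(a,b)$ traces a star-shaped Jordan curve $\gamma$. The corresponding solution of (0.3) integrates to a map into $X$. Since $D>0$, this map is an immersion, and by (0.3) its extrinsic curvature is $k$. By (0.11), its image is a translate of
$$\{(x,y,z)\ |\ (xe^z,ye^{-z})\in\gamma\}.$$
This is a properly embedded, and hence complete, cylinder. $\square$

**7 - Bibliography.**

[1] Daniel B., Mira P., Existence and uniqueness of constant mean curvature spheres in $\mathrm{Sol}_3$, *J. Reine Angew. Math.*, **685**, (2013), 1–32

[2] Espinar J. M., Gálvez J. A., Rosenberg H., Complete surfaces with positive extrinsic curvature in product spaces, *Comment. Math. Helv.*, **84**, (2009), 351–386

[3] Gálvez J. A., Mira P., Uniqueness of immersed spheres in three-manifolds, *J. Differential Geom.*, **116**, (2020), 459–480

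[4] Gálvez J. A., Mira P., Rotational symmetry of Weingarten spheres in homogeneous three-manifolds, *J. Reine Angew. Math.*, **773**, (2021), 21–66

[5] Han Q., Nadirashvili N., Yuan Y., Linearity of homogeneous order-one solutions to elliptic equations in dimension three, *Comm. Pure Appl. Math.*, **56**, (2003), 425–432

[6] Hartman P., Wintner A., On the local behavior of solutions of non-parabolic partial differential equations, *Amer. J. Math.*, **75**, (1953), 449–476

[7] Labourie F., Problèmes de Monge-Ampère, courbes holomorphes et laminations, *Geom. Funct. Anal.*, **7**, (1997), 496–534

[8] Meeks W. H. III, Constant mean curvature spheres in $\mathrm{Sol}_3$, *Amer. J. Math.*, **135**, (2013), 763–775

[9] Meeks W. H. III, Mira P., Pérez J., Ros A., Constant mean curvature spheres in homogeneous three-manifolds, *Invent. Math.*, **224**, (2021), 147–244

[10] Smith G., On quasicomplete $k$-surfaces in $3$-dimensional space-forms, arXiv preprint, (2022)

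[11] Smith G., Quaternions, Monge–Ampère structures and $k$-surfaces, in *Surveys in Geometry II*, Springer, (2024)
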